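\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{app-proof}[1]{\noindent\textbf{Proof of #1:}}{\hfill$\blacksquare$\par\bigskip}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\phy}{\mathcal{T}}
\newcommand{\forest}{\mathcal{F}}
\newcommand{\good}{\mathcal{E}}
\newcommand{\sphy}{\mathbb{Y}^{f,g}_{\Delta}}
\newcommand{\corr}{\widehat{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Distance-Based Phylogeny Reconstruction in the Kesten-Stigum Zone:\\
Joining Closest Pairs Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Roch: under any general
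time-reversible model with discretized branch lengths in the Kesten-Stigum zone, a
distance-based method recovers every phylogeny on $n$ species from sequences of length
$\poly(\log n)$. The proof gives the optimal length $O(\log n)$.

Our algorithm repeatedly joins the two closest subtrees built so far. It performs no
quartet tests, never rejects or undoes a join, and treats balanced and unbalanced trees
alike. Two elementary inequalities take the place of the combinatorial machinery of
earlier proofs.
\end{abstract}

\section{Introduction}

A \emph{phylogeny} is a tree that records how a set of present-day species descends from
a common ancestor~\cite{SS03}. It has to be inferred from molecular sequences observed at
its leaves. \emph{Distance methods} do this using only comparisons between pairs of
sequences. A basic measure of their performance is the \emph{sequence-length
requirement}: how long must the sequences be, as a function of the number $n$ of species,
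for the whole tree to be recovered with high probability?

Roch~\cite{Roc09} showed that polylogarithmic length is enough when the branches are
short and discretized. On balanced trees his argument is direct. On general trees it
depends on an intricate combinatorial algorithm. Here we ask how much of that intricacy
is needed, and we find that the plainest greedy rule already works.

\paragraph{Context.}
Erd\H{o}s et al.~\cite{ESSW99} proved that sequences of length $\poly(n)$ suffice when
branch lengths are bounded away from $0$ and $\infty$. Steel~\cite{Ste01} conjectured
that, for the two-state symmetric model, length $O(\log n)$ suffices when all branches
are shorter than the Kesten-Stigum threshold $g^*=\ln\sqrt2$. This is the range in which
ancestral states can be estimated at any depth. The conjecture was proved for balanced
trees by Mossel~\cite{Mos04}, and for general trees with discretized branch lengths by
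Daskalakis, Mossel and Roch~\cite{DMR11}. These algorithms reconstruct ancestral
sequences by a nonlinear rule and are not distance-based.

Roch~\cite{Roc09} observed that correlations between \emph{linear} estimates of ancestral
sequences can be computed from pairwise data alone. This gave a distance method for all
time-reversible models with sequence length $\poly(\log n)$. He then lowered the length
to $O(\log n)$~\cite{Roc10,Roc11}, using moment bounds obtained with Peres~\cite{PR11}.
Both \cite{Roc09} and \cite{Roc11} treat balanced trees in detail, and sketch the general
case by adapting the Blindfolded Cherry Picking algorithm of~\cite{DMR11}.

\paragraph{Beyond cherry picking.}
The difficulty with general trees is that two subtrees may look like siblings although a
third, not yet visible, branches off the path between them. Joining them creates an edge
that may be longer than $g^*$. It also spoils later distance estimates, because the third
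subtree attaches \emph{inside} the region used to estimate an ancestral state. The
algorithm of~\cite{DMR11} detects such collisions and removes the offending joins.

The algorithms closest to ours are those of Mihaescu, Hill and Rao~\cite{MHR13} and Brown
and Truszkowski~\cite{BT12}. Both are designed for the two-state symmetric model and use
nonlinear ancestral estimates. They merge nearby subtrees in the manner of Kruskal's
algorithm~\cite{Kru56}, but allow at most one long edge in each subtree. They therefore
have to refuse some merges and prove that an admissible one always remains. They also use
quartet tests to locate the endpoints of a merge, and further tests to exclude overlaps.

We show that, with linear estimators, none of these safeguards is required. The closest
pair of subtrees can always be joined, and it can be found by taking a minimum of four
correlations.

\paragraph{Further related work.}
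Mossel, Roch and Sly~\cite{MRS13} remove the discretization assumption on balanced trees,
with sequence length $O(\log^2 n)$. See~\cite{RS17} for maximum likelihood
and~\cite{GZ19} for models with insertions and deletions.

\subsection{Definitions}

\paragraph{Phylogenies.} Our setting is that of~\cite{Roc09}.

\begin{definition}[Phylogeny]
A \emph{phylogeny} $\phy$ is a rooted tree $T$ in which every internal vertex has two
children, the leaves are labeled by $[n]=\{0,\ldots,n-1\}$, and each edge $e$ has a
length $\tau_e>0$. We write $\tau(x,y)$ for the length of the path between $x$ and $y$,
and $T_-$ for the unweighted leaf-labeled tree obtained by suppressing the root. For
$0<\Delta\le f\le g$, the class $\sphy$ consists of the phylogenies whose edge lengths
are integer multiples of $\Delta$ lying in $[f,g]$.
\end{definition}

\paragraph{Model of sequence evolution.}

\begin{definition}[GTR Model]
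Let $\Phi$ be a set of $\varphi\ge2$ states and $\pi$ a positive distribution on $\Phi$.
Let $Q$ be a matrix with positive off-diagonal entries and zero row sums such that
$\pi_iQ_{ij}=\pi_jQ_{ji}$. We scale $Q$ so that its second largest eigenvalue is $-1$,
and write $\mathbb{Q}_\varphi$ for the set of such matrices. In the \emph{general
time-reversible (GTR) model}, the state at the root has law $\pi$, and states are passed
down each edge $e$ independently with transition matrix $e^{\tau_eQ}$. The state at $x$
is denoted by $\xi_x$. The data are $k$ independent copies $(\xi^i_a)_{a\in[n]}$,
$i=1,\ldots,k$, of the leaf states.
\end{definition}

\paragraph{Reconstruction by distance methods.}

\begin{definition}[Reconstruction Problem]
A polynomial-time algorithm \emph{solves the phylogenetic reconstruction problem} on
$\sphy\otimes\{Q\}$ with sequence length $k=k(n)$ if it outputs $T_-$ with probability
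tending to $1$ as $n\to\infty$, uniformly over $n$-leaf phylogenies in $\sphy$.
\end{definition}

\begin{definition}[Distance Method]
For leaves $a,b$ and states $j,j'$, let $\corr^{ab}_{jj'}$ be the fraction of sites $i$
at which $\xi^i_a=j$ and $\xi^i_b=j'$. An algorithm is \emph{distance-based} if it sees
the data only through the matrices $\corr^{ab}$.
\end{definition}

\subsection{Results}

We prove the main theorem of~\cite{Roc09}, in the sharper form given in~\cite{Roc11}.

\begin{theorem}[Main Result]\label{thm:main}
Let $\varphi\ge2$, $Q\in\mathbb{Q}_\varphi$ and $0<\Delta\le f\le g<g^*=\ln\sqrt2$. Then
a distance-based method solves the phylogenetic reconstruction problem on
$\sphy\otimes\{Q\}$ with $k=O(\log n)$. More precisely, there is a constant $A=A(g,Q)$
such that, for all $n\ge2$ and $\delta\in(0,1)$, the algorithm of
Figure~\ref{fig:algo} outputs $T_-$ with probability at least $1-\delta$ whenever
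\[
k\ \ge\ A\,\Delta^{-2}\ln(4n^2/\delta).
\]
\end{theorem}

The contribution of this paper is the algorithm and its analysis. Apart from basic
properties of Markov chains, the only result we quote is Hoeffding's lemma.

\subsection{Proof Overview}

\paragraph{Joining closest pairs.}
Cut the edges of $T$ into pieces of length $\Delta$. Starting from the isolated leaves,
we grow a subforest by repeatedly adding the shortest path between two components.
Minimality keeps this path clear of all other components, and its length is at most $2g$.
\emph{Every} point of the path becomes a vertex of the forest. If a hidden subtree
branches off the path, its point of attachment is thus ready for a later join.

\paragraph{Ancestral reconstruction.}
A new vertex at distances $s$ and $t$ from the two ends of the path receives the
least-squares combination of the estimators at those ends. This multiplies the noise by
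\begin{equation}\label{eq:amgm}
\frac{1}{e^{-2s}+e^{-2t}}\ \le\ \frac{e^{s+t}}{2}\ \le\ \frac{e^{2g}}{2}\ <\ 1 .
\end{equation}
The linear estimators are of the type studied in~\cite{MP03}. The least-squares weights
are those of~\cite{MRS13}, and the exponential moment bound we derive is of the kind
proved in~\cite{PR11,MRS13}. Our first observation is that \eqref{eq:amgm} involves only
the sum $s+t$. Either of $s,t$ may exceed $g^*$, so long edges need no special care.

\paragraph{Distance estimation.}
Each new vertex also keeps the two one-sided estimators from which it was built. Two
vertices thus give four correlations, and at least one of these yields their true
distance. This device comes from~\cite{DMR11}, where the four values are tested for
agreement. Our second observation is that, for linear estimators with nonnegative
weights, the triangle inequality forces the other three to err upward. The smallest is
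therefore always correct, wherever the two subtrees attach.

\subsection{Organization}

Section~\ref{sec:averaging} analyzes the joining process when the true distances are
known. Section~\ref{sec:general} shows that the same process can be run from the data.
The proofs are collected in Appendix~\ref{sec:proofs}.

\section{Ancestral Reconstruction Along Joining Paths}\label{sec:averaging}

Fix $\phy$ and $Q$ as in Theorem~\ref{thm:main}. Let $T_\Delta$ be the tree $T$ with
every edge subdivided into edges of length $\Delta$. We run the GTR model on $T_\Delta$,
which does not change the law of the leaf states. Throughout, a \emph{leaf} is an element
of $[n]$. The \emph{Markov property} is the fact that, if a vertex $x$ separates two
sets of vertices, then their states are independent given $\xi_x$.

\subsection{Correlation Estimator}

Choose $\nu$ with $Q\nu=-\nu$ and $\sum_j\pi_j\nu_j^2=1$. Since $\pi Q=0$, we have
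$\sum_j\pi_j\nu_j=0$. Put $\sigma_x=\nu_{\xi_x}$ and $\bar\nu=\max_j|\nu_j|\ge1$. By
reversibility, for any vertices $x,y$ the state $\xi_y$ is obtained from $\xi_x$ through
the matrix $e^{\tau(x,y)Q}$. Hence
\begin{equation}\label{eq:moments}
\expec[\sigma_x]=0,\qquad
\expec[\sigma_y\mid\xi_x]=e^{-\tau(x,y)}\sigma_x,\qquad
\expec[\sigma_x\sigma_y]=e^{-\tau(x,y)} .
\end{equation}

A \emph{linear form} is an expression $X=\sum_{a\in[n]}\alpha_a\sigma_a$, stored as its
vector of coefficients. Its value at site $i$ is denoted by $X^i$. For a second form
$Y=\sum_b\beta_b\sigma_b$, define
\begin{equation}\label{eq:bracket}
\langle X,Y\rangle
=\sum_{a,b\in[n]}\alpha_a\beta_b\;\nu^\top\corr^{ab}\nu
=\frac1k\sum_{i=1}^kX^iY^i .
\end{equation}
This identity is the averaging principle of~\cite{Roc09}: the empirical correlation of
two linear forms is available to a distance method. We use it together with a standard
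Bernstein-type bound.

\begin{lemma}[Concentration]\label{lem:conc}
Let $X,Y$ be linear forms with nonrandom coefficients. Suppose that
$\expec[e^{\lambda X}]$ and $\expec[e^{\lambda Y}]$ are at most $e^{K\lambda^2/2}$ for
all real $\lambda$. Then, for $0<\eps\le4K$,
\[
\prob\big[\,|\langle X,Y\rangle-\expec[XY]|\ge\eps\,\big]
\le2\exp\left(-\frac{k\eps^2}{32K^2}\right).
\]
\end{lemma}

\subsection{Joining Closest Pairs}

The \emph{exact run} is the following deterministic construction of a subforest
$\forest$ of $T_\Delta$. At first $\forest$ consists of the $n$ leaves and no edges.
While $\forest$ is disconnected, choose vertices $p,q$ in different components of
$\forest$ with $\tau(p,q)$ minimal, and add the path between them to $\forest$. We call
this step a \emph{join}, and $p,q$ its \emph{endpoints}.

To break ties, we number the vertices as they enter $\forest$: first the leaves, by
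label, and then the interior vertices of each path, in order from $p$ to $q$. Among the
minimizing pairs $(p,q)$ we take the lexicographically first.

\begin{lemma}[Structure of a Join]\label{lem:join}
Consider a join with endpoints $p,q$ lying in components $C,C'$ respectively.
\begin{itemize}
\item $\mathrm{[Short\ Path]}$ We have $\tau(p,q)\le2g$.
\item $\mathrm{[Separation]}$ No interior vertex $x$ of the path is already in $\forest$.
All paths from $x$ to $C$ pass through $p$, and all paths from $x$ to $C'$ pass through
$q$. In particular, $C$ and $C'$ lie in different components of $T_\Delta-x$.
\end{itemize}
The exact run ends after $n-1$ joins, with $\forest=T_\Delta$.
\end{lemma}

\subsection{Ancestral State Estimators}

When a vertex $x$ enters $\forest$, it receives three linear forms $L_x,R_x,S_x$, which
are never modified. For a leaf, all three equal $\sigma_x$. If $x$ is interior to a join
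with endpoints $p,q$, we put $s=\tau(x,p)$, $t=\tau(x,q)$ and
\begin{equation}\label{eq:forms}
L_x=e^{s}S_p,\qquad R_x=e^{t}S_q,\qquad
S_x=\frac{e^{-2s}L_x+e^{-2t}R_x}{e^{-2s}+e^{-2t}} .
\end{equation}
By induction, these forms involve only leaves in the component of $x$. Set
\[
r=\frac{e^{2g}}{2}<1,\qquad K=\frac{\bar\nu^2}{1-r},
\qquad\text{so that}\qquad rK+\bar\nu^2=K .
\]

\begin{proposition}[Uniform Moment Bound]\label{prop:mgf}
For every vertex $x$ of $T_\Delta$ and every real $\lambda$,
\begin{equation}\label{eq:mgf}
\expec[e^{\lambda S_x}\mid\xi_x]\le\exp\big(\lambda\sigma_x+rK\lambda^2/2\big).
\end{equation}
Consequently $\expec[e^{\lambda S_x}]\le e^{K\lambda^2/2}$.
\end{proposition}

\subsection{Distances Between Internal Vertices}

The one-sided forms $L_x,R_x$ determine all distances. No assumption on the relative
position of the two vertices is needed.

\begin{proposition}[Minimum of Four Correlations]\label{prop:min}
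For any two distinct vertices $x,y$ of $T_\Delta$,
\[
e^{-\tau(x,y)}=\min\big\{\expec[XY]\ :\ X\in\{L_x,R_x\},\ Y\in\{L_y,R_y\}\big\}.
\]
\end{proposition}

\section{Reconstructing General Trees}\label{sec:general}

\subsection{Estimating Distances}

Proposition~\ref{prop:min} suggests the estimate
\begin{equation}\label{eq:chat}
\hat c(x,y)=\min\big\{\langle X,Y\rangle\ :\ X\in\{L_x,R_x\},\ Y\in\{L_y,R_y\}\big\}
\end{equation}
of $e^{-\tau(x,y)}$. Let $\hat d(x,y)$ be the multiple of $\Delta$ nearest to
$-\ln\hat c(x,y)$, rounding up in case of a tie. If $\hat c(x,y)\le0$, let
$\hat d(x,y)=+\infty$. As in~\cite{DMR11,Roc09}, rounding serves to recover short
distances exactly, so that errors do not accumulate.

\subsection{The Full Algorithm}

The algorithm, shown in Figure~\ref{fig:algo}, imitates the exact run with $\hat d$ in
place of $\tau$. It needs to know only $\Delta$ and $\nu$.

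\begin{figure}[ht]
\centering
\framebox{\begin{minipage}{0.94\textwidth}\small
\textbf{Algorithm}\\
\textit{Input:} The numbers $\nu^\top\corr^{ab}\nu$, for $a,b\in[n]$;\\
\textit{Output:} Tree;
\begin{itemize}
\item Start with $n$ isolated vertices, and set $L_a=R_a=S_a=\sigma_a$ for $a\in[n]$.
\item Repeat $n-1$ times:
\begin{enumerate}
\item \textbf{Closest Pair.} Among pairs of vertices in different components, take the
lexicographically first pair $(p,q)$ that minimizes $\hat d(p,q)$. Abort if
$\hat d(p,q)\notin[\Delta,2g^*]$.
\item \textbf{Join.} Connect $p$ to $q$ by a new path of $\hat d(p,q)/\Delta$ edges of
length $\Delta$. Number its interior vertices in order from $p$ to $q$.
\item \textbf{Averaging.} Give each new vertex $x$ the forms~\eqref{eq:forms}, where
$s,t$ are its distances to $p,q$ along the new path.
\end{enumerate}
\item Suppress all vertices of degree $2$ and output the resulting tree.
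\end{itemize}
\end{minipage}}
\caption{Closest-pair joining. If the algorithm aborts, or the result is not a binary
tree with leaf set $[n]$, a fixed default tree is returned.}\label{fig:algo}
\end{figure}

The forms computed by the algorithm depend on the data, while those of the exact run do
not. We therefore apply Lemma~\ref{lem:conc} only to the exact run. Let $U$ be the set of
endpoints of its joins, so that $|U|\le2n-2$. Let $\good$ be the event that its forms
satisfy
\[
\big|\langle S_u,S_v\rangle-\expec[S_uS_v]\big|<\Delta/24
\qquad\text{for all }u,v\in U .
\]

\begin{proposition}[Agreement with the Exact Run]\label{prop:agree}
On the event $\good$, after each round the algorithm holds the same numbered forest and
the same linear forms as the exact run.
\end{proposition}

Theorem~\ref{thm:main} now follows from a union bound over the pairs in $U$.

\appendix

\section{Proofs}\label{sec:proofs}

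\begin{app-proof}{Lemma~\ref{lem:conc}}
Let $G$ be a standard Gaussian variable independent of $X$. Then
\[
\expec\big[e^{X^2/(4K)}\big]=\expec\big[e^{GX/\sqrt{2K}}\big]
\le\expec\big[e^{G^2/4}\big]=\sqrt2 ,
\]
and the same holds for $Y$. Put $Z=XY/(4K)$. Since $|Z|\le(X^2+Y^2)/(8K)$, the
Cauchy-Schwarz inequality gives $\expec[e^{|Z|}]\le\sqrt2$. For $|\lambda|\le1$,
expanding the exponential gives
\[
\expec[e^{\lambda Z}]\le1+\lambda\expec[Z]+\lambda^2\,\expec\big[e^{|Z|}-1\big]
\le\exp\big(\lambda\expec[Z]+\lambda^2/2\big).
\]
The claim follows from Chernoff's bound for $k$ independent copies of $Z$, with
$\lambda=\pm\eps/(4K)$.
\end{app-proof}

\begin{app-proof}{Lemma~\ref{lem:join}}
Each component of $\forest$ contains a leaf. Being a connected subgraph of a tree, it
also contains the path between any two of its vertices.

Since $\forest$ is disconnected, the leaves below the root are not all in one component.
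Let $z$ be a lowest vertex of $T$ with this property, and let $z_1,z_2$ be its children
in $T$. The leaves below $z_i$ lie in a single component $C_i$, and $C_1\ne C_2$. Either
$z_i$ is a leaf or it lies on the path between two leaves below it, so $z_i\in C_i$.
Hence $\tau(p,q)\le\tau(z_1,z_2)\le2g$.

If an interior vertex $x$ of the path were in $\forest$, then one of $(p,x)$ and $(x,q)$
would be a closer pair in different components. So the path from $x$ to $p$ meets $C$
only at $p$. Continuing it inside $C$ gives the path from $x$ to any vertex of $C$. The
same argument applies to $q$ and $C'$.

Each join therefore merges exactly two components. After $n-1$ joins, $\forest$ is
connected and contains every leaf. Every edge of $T_\Delta$ lies on a path between two
leaves, so $\forest=T_\Delta$.
\end{app-proof}

\begin{app-proof}{Proposition~\ref{prop:mgf}}
We use Hoeffding's lemma~\cite{Hoe63}: if $|Z|\le\bar\nu$, then
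$\expec[e^{\lambda Z}]\le\exp(\lambda\expec[Z]+\bar\nu^2\lambda^2/2)$ for all real
$\lambda$.

We prove \eqref{eq:mgf} by induction on the order in which vertices enter $\forest$. It
is clear for leaves. Let $x$ be interior to a join with endpoints $p\in C$ and $q\in C'$,
and let $s,t$ be as in~\eqref{eq:forms}. The form $S_p$ involves only leaves of $C$, and
$p$ separates these from $x$ by Lemma~\ref{lem:join}. The Markov property, the induction
hypothesis, and Hoeffding's lemma with~\eqref{eq:moments} give in turn
\[
\expec[e^{\lambda S_p}\mid\xi_x]
=\expec\big[\,\expec[e^{\lambda S_p}\mid\xi_p]\,\big|\,\xi_x\big]
\le e^{rK\lambda^2/2}\,\expec[e^{\lambda\sigma_p}\mid\xi_x]
\le\exp\big(\lambda e^{-s}\sigma_x+K\lambda^2/2\big).
\]
The same bound holds for $S_q$, with $t$ in place of $s$. Now
$S_x=\alpha S_p+\beta S_q$, where
$(\alpha,\beta)=(e^{-s},e^{-t})/(e^{-2s}+e^{-2t})$. As $s+t\le2g$, the
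arithmetic-geometric mean inequality gives
\[
\alpha e^{-s}+\beta e^{-t}=1,\qquad
\alpha^2+\beta^2=\frac1{e^{-2s}+e^{-2t}}\le\frac{e^{s+t}}2\le r .
\]
Since $x$ separates $C$ from $C'$, the variables $S_p$ and $S_q$ are independent given
$\xi_x$. Multiplying their bounds at $\alpha\lambda$ and $\beta\lambda$
yields~\eqref{eq:mgf}.

Finally, take expectations in~\eqref{eq:mgf} and apply Hoeffding's lemma to $\sigma_x$.
This gives $\expec[e^{\lambda S_x}]\le e^{K\lambda^2/2}$.
\end{app-proof}

\begin{app-proof}{Proposition~\ref{prop:min}}
Call a form an \emph{average at $x$} if it equals $\sum_aw_ae^{\tau(x,a)}\sigma_a$ for
some probability vector $w$ on the leaves. We claim that $L_x,R_x,S_x$ are averages at
$x$. This is clear for leaves. Let $x$ be interior to a join with endpoints $p\in C$ and
$q\in C'$. By induction $S_p$ is an average at $p$, and it is supported in $C$. For
$a\in C$ we have $\tau(x,a)=s+\tau(p,a)$ by Lemma~\ref{lem:join}. Hence $L_x=e^sS_p$ is
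an average at $x$ supported in $C$. Likewise $R_x$ is an average at $x$ supported in
$C'$. The form $S_x$ is a convex combination of the two, which proves the claim.

Let $X\in\{L_x,R_x\}$ and $Y\in\{L_y,R_y\}$ have weights $w$ and $w'$.
By~\eqref{eq:moments} and the triangle inequality,
\[
\expec[XY]=\sum_{a,b}w_aw'_b\,e^{\tau(x,a)+\tau(y,b)-\tau(a,b)}\ \ge\ e^{-\tau(x,y)} .
\]
It remains to find a choice that gives equality. If $x$ is not a leaf, the supports of
$L_x$ and $R_x$ lie in two different components of $T_\Delta-x$, and we choose $X$ so
that its component does not contain $y$. If $x$ is a leaf, the support of $X$ is $\{x\}$.
In both cases $x$ lies on the path from $a$ to $y$ whenever $w_a>0$. Choose $Y$ in the
same way. Since $x\ne y$, whenever $w_aw'_b>0$ the paths from $a$ to $x$, from $x$ to
$y$ and from $y$ to $b$ concatenate without backtracking. Thus
$\tau(a,b)=\tau(a,x)+\tau(x,y)+\tau(y,b)$, and equality holds.
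\end{app-proof}

\begin{app-proof}{Proposition~\ref{prop:agree}}
The two runs agree initially. Suppose they agree at the start of a round, and identify
vertices that have the same number.

Every leaf is an endpoint of some join of the exact run. So each of the forms $L_x,R_x$
equals $e^sS_u$ for some $u\in U$ and $0\le s\le2g$. Since $e^{4g}<4$, on $\good$ each of
the four terms in~\eqref{eq:chat} differs from its mean by less than $\Delta/6$.
Proposition~\ref{prop:min} then gives
\[
\big|\hat c(x,y)-e^{-\tau(x,y)}\big|<\Delta/6
\]
for all $x,y$ in different components.

Let $d$ be the smallest value of $\tau(x,y)$ over such pairs. It is a multiple of
$\Delta$, and $\Delta\le d\le2g$ by Lemma~\ref{lem:join}. As $d+\Delta\le3g$, consecutive
terms of
\[
e^{-d+\Delta/2}\ >\ e^{-d}\ >\ e^{-d-\Delta/2}\ >\ e^{-d-\Delta}
\]
differ by at least $e^{-3g}\Delta/2>\Delta/6$. If $\tau(x,y)=d$, then $\hat c(x,y)$ lies
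strictly between the first and third terms, so $\hat d(x,y)=d$. Otherwise
$\tau(x,y)\ge d+\Delta$, and $\hat c(x,y)$ is less than the third term, so
$\hat d(x,y)>d$.

Thus $\hat d$ and $\tau$ have the same minimum and the same minimizing pairs. The
algorithm does not abort, and it selects the same pair as the exact run. It then adds a
path of the same length, with the same numbering and the same forms.
\end{app-proof}

\begin{app-proof}{Theorem~\ref{thm:main}}
There are fewer than $2n^2$ unordered pairs $u,v\in U$. By Proposition~\ref{prop:mgf} and
Lemma~\ref{lem:conc} with $\eps=\Delta/24$,
\[
\prob[\good^c]\le4n^2\exp\big(-k\Delta^2/A\big),
\qquad\text{where } A=32\cdot24^2K^2 .
\]
This is at most $\delta$ for the stated values of $k$. On $\good$, the algorithm builds
$T_\Delta$ by Proposition~\ref{prop:agree} and Lemma~\ref{lem:join}. Suppressing the
vertices of degree $2$ gives $T_-$. The choice $\delta=1/n$ gives
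$k=O(\Delta^{-2}\log n)$.

The algorithm is distance-based by~\eqref{eq:bracket}. On any input it performs at most
$n-1$ rounds and creates $O(n/\Delta)$ vertices, each carrying three vectors in
$\mathbb{R}^n$. It therefore uses a number of arithmetic operations that is polynomial in
$n$ and $k$.
\end{app-proof}

\end{document}
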